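\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\varphi_{\mathrm{mc}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Non-linear stochastic completeness determines the operator]{Non-linear stochastic completeness\\ determines the operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

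\begin{abstract}
We compare the weak maximum principles at infinity of different $\varphi$-Laplacians. We prove that the principle for one operator implies the principle for another on all Cartan--Hadamard manifolds of a given dimension $n\geq2$ only if the two operators agree up to scaling. In particular, stochastic completeness is neither necessary nor sufficient for the vanishing of bounded entire solutions to the capillarity equation. We also show that the sets of exponents $p$ for which a manifold is $p$-stochastically complete are precisely the $G_\delta$-subsets of $(1,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

{\em Stochastic completeness} of a Riemannian manifold $M$ means that Brownian paths almost surely do not reach infinity in finite time. By a theorem of Pigola, Rigoli and Setti \cite{PRS03} it is the same as the {\em weak maximum principle at infinity}: every $u\in C^2(M)$ that is bounded above satisfies
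$$\inf_{\{u>\gamma\}}\Delta u\leq 0\quad\text{for all }\gamma<\sup u.$$
Another equivalent condition is that $\Delta w=w$ has no nontrivial bounded solution. The survey \cite{Gri99} contains many more, together with geometric criteria. Neither of the two conditions mentions a process, and both can be made non-linear. There are two ways to do so.

{\em 1. Non-linear terms of order zero:} One keeps the Laplacian and considers $\Delta w=f(w)$ with $f$ continuous, strictly increasing and $f(0)=0$. The choice of $f$ turns out to be irrelevant. For every such $f$, the vanishing of nonnegative bounded solutions characterizes stochastic completeness. See \cite{PRS06,MV13,GIM20} for results of this type on manifolds and \cite{SZ24} for graphs.

{\em 2. Non-linear principal parts:} One replaces $\Delta$ by the {\em $\varphi$-Laplacian}
$$\Delta_\varphi u=\dv\Big(\varphi(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)$$
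and calls $M$ {\em $\varphi$-stochastically complete} if $\Delta_\varphi$ satisfies the weak maximum principle at infinity. The main examples are the $p$-Laplacian and the mean curvature operator, which correspond to
$$\varphi_p(t)=|t|^{p-2}t\quad\text{and}\quad \mc(t)=\frac{t}{\sqrt{1+t^2}}.$$
This theory was developed in \cite{PRS05,RSV05,PRS06,MV13,BMPR21}. It is a standard tool for graphs of prescribed mean curvature and for the capillarity equation $\Delta_{\mc}w=\kappa w$, see \cite{BC+20}.

In this paper we settle the question of how the second notion depends on $\varphi$. Earlier results suggest that only the growth of $\varphi$ might matter. The volume criteria of \cite{PRS05,RSV05} use only an upper bound for $\varphi$. For example, on a complete manifold the condition $\liminf_{r\to\infty}r^{-2}\log\vol B_r<\infty$ yields the principle both for the Laplacian and for the mean curvature operator. A model manifold with volume function $V$ is $\varphi_p$-stochastically complete if and only if $\int^\infty (V/V')^{1/(p-1)}=\infty$, see \cite{MV13,BPS20}. So the property depends on $p$, but on models the exponents for which it fails form an interval. For the related notion of parabolicity, the linear property implies its mean curvature version, and Ding \cite{Din23} showed that the converse fails. To our knowledge it has remained open whether stochastic completeness implies the weak maximum principle for the mean curvature operator, and whether any non-linear $\varphi$-Laplacian characterizes stochastic completeness.

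Both questions have a negative answer. Rescaling $u$ shows that $\varphi$ and $\psi(t)=a\varphi(bt)$, with $a,b>0$, lead to the same notion. Our first main result, Theorem~\ref{theorem:rigidity}, says that there are no other implications. If $\psi$ is not of this form, then in every dimension $n\geq 2$ some Cartan--Hadamard manifold is $\varphi$-stochastically complete but not $\psi$-stochastically complete. Here $\varphi$ and $\psi$ are arbitrary odd, continuous, strictly increasing functions, and their quotient may be as close to $1$ as one likes. As a consequence, there is a stochastically complete Cartan--Hadamard manifold on which the capillarity equation has a nontrivial bounded entire solution. There is also a stochastically incomplete one on which it has none, see Corollary~\ref{coro:capillarity}.

Our second main result, Theorem~\ref{theorem:exponents}, describes the dependence on $p$ completely. The exponents for which a given manifold is $\varphi_p$-stochastically complete form a $G_\delta$-set, and every $G_\delta$-subset of $(1,\infty)$ arises from a Cartan--Hadamard manifold. Examples are $\{2\}$, its complement and the set of irrational exponents.

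The manifolds are built from tree-like surfaces in which a small local difference between two operators is amplified. The idea of such an amplification goes back to Lyons \cite{Lyo91}, who showed that stochastic completeness is not invariant under quasi-isometries. He compares two linear operators coming from two metrics, while we have one metric and no linearity. We therefore need two further tools. The first is a nonpositively curved junction that obeys Kirchhoff's law for a whole compact family of $\varphi$-Laplacians (Section~\ref{section:junctions}). It is a non-linear relative of the vertex neighbourhoods of graph-like manifolds \cite{EP05}. Junctions realize non-linear means of the type studied on trees in \cite{KLW03}. The second tool is an algebraic argument showing that these means separate operators which are not rescalings of each other (Section~\ref{section:separation}).

We do not treat the full Omori--Yau principle, which contains an additional condition on the gradient, or unbounded solutions.

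\section{Preliminaries}

This section fixes the notation and collects the comparison and gluing arguments that are used later. Manifolds are smooth and connected.

\subsection{$\varphi$-Laplacians and stochastic completeness}

Let $\cI$ be the set of odd, continuous, strictly increasing functions $\R\to\R$, with the topology of locally uniform convergence. We call $\varphi,\psi\in\cI$ {\em similar} if $\psi(t)=a\varphi(bt)$ for some $a,b>0$ and all $t$. For vectors $\xi,\xi'$ in a Euclidean space we put
$$A_\varphi(\xi)=\varphi(|\xi|)\frac{\xi}{|\xi|},\qquad D_\varphi(\xi,\xi')=\langle A_\varphi(\xi)-A_\varphi(\xi'),\xi-\xi'\rangle,$$
with $A_\varphi(0)=0$. As $A_\varphi$ is the gradient of a strictly convex function, $D_\varphi(\xi,\xi')>0$ for $\xi\neq\xi'$. For locally Lipschitz $u$ we write $\Delta_\varphi u\geq g$ on an open set $U$ if
$$-\int\langle A_\varphi(\nabla u),\nabla\zeta\rangle\geq\int g\zeta$$
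for all Lipschitz $\zeta\geq0$ with compact support in $U$. The reverse inequality is defined accordingly. On a manifold with boundary such inequalities refer to the interior.

\begin{definition}[$\varphi$-stochastic completeness]\label{definition:completeness}
A Riemannian manifold $M$ is {\em $\varphi$-stochastically incomplete} if there are a locally Lipschitz function $u$ with $\sup u<\infty$ and constants $\gamma<\sup u$ and $\alpha>0$ such that
$$\Delta_\varphi u\geq\alpha\quad\text{on }\{u>\gamma\}.$$
Otherwise it is {\em $\varphi$-stochastically complete}.
\end{definition}

For $\varphi={\rm id}$ this is the usual stochastic completeness, see \cite{PRS03} and, for the choice of the regularity class, \cite{PRS06,MV13}.

\begin{lemma}[Strict monotonicity]\label{lemma:monotonicity}
Let $\theta>0$.
\begin{enumerate}[(a)]
\item For compact $\cZ\subseteq\cI$ there is $C_\theta>0$ with $|\xi-\xi'|\leq\theta+C_\theta D_\varphi(\xi,\xi')$ for all $\varphi\in\cZ$ and $|\xi|,|\xi'|\leq1$.
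\item For $\varphi\in\cI$ and $R>0$ there is $C_\theta>0$ with $|A_\varphi(\xi)-A_\varphi(\xi')|\leq\theta+C_\theta D_\varphi(\xi,\xi')$ for all $\xi$ and all $|\xi'|\leq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compactness gives (a), and it gives (b) for $\xi$ in any bounded set. Let $c=1-\varphi(R)/\varphi(R+1)>0$. For $|\xi|\geq R+1$ we have $|A_\varphi(\xi)-A_\varphi(\xi')|\leq2\varphi(|\xi|)$ and $D_\varphi(\xi,\xi')\geq\varphi(|\xi|)(c|\xi|-2R)$. This proves (b) for large $|\xi|$.
\end{proof}

\subsection{Comparison}

The next lemma is the well-known pasting lemma. We include the argument because $\varphi$ is merely continuous.

\begin{lemma}[Maxima of subsolutions]\label{lemma:maximum}
Let $\alpha\in\R$. If $\Delta_\varphi u\geq\alpha$ and $\Delta_\varphi v\geq\alpha$ on $U$, then $\Delta_\varphi\max\{u,v\}\geq\alpha$ on $U$.
\end{lemma}
\begin{proof}
Let $\chi_j=\min\{1,j(u-v)_+\}$. We test the two inequalities with $\chi_j\zeta$ and $(1-\chi_j)\zeta$ and add them. Since $\langle A_\varphi(\nabla u)-A_\varphi(\nabla v),\nabla\chi_j\rangle\geq0$, we obtain
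$$-\int\langle\chi_jA_\varphi(\nabla u)+(1-\chi_j)A_\varphi(\nabla v),\nabla\zeta\rangle\geq\alpha\int\zeta.$$
Now let $j\to\infty$.
\end{proof}

\begin{lemma}[Comparison on coverings]\label{lemma:comparison}
Let $\Omega$ be a compact Riemannian manifold with possibly empty boundary and let $\pi\colon\widetilde\Omega\to\Omega$ be a Riemannian covering. Let $v\geq0$ be Lipschitz on $\Omega$ with $\Delta_\varphi v\leq1$ and $v\geq1$ on $\partial\Omega$. Let $u\leq1$ be locally Lipschitz on $\widetilde\Omega$ with $\Delta_\varphi u\geq2$ on $\{u>0\}$. Then $u\leq v\circ\pi$.
\end{lemma}
\begin{proof}
We write $v$ for $v\circ\pi$ and may assume that $\widetilde\Omega$ is connected. Suppose that $u(o)-v(o)>2\gamma>0$ at some point $o$. Let $\rho$ be the intrinsic distance from $o$ in $\widetilde\Omega$. Since $\Omega$ is compact, the sets $\{\rho\leq R\}$ are compact and have volume at most $Ce^{CR}$ for some $C>0$. For $\tau>0$ and $s\in[\gamma,2\gamma]$ let
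$$w_s=(u-v-\tau\rho-s)_+,\qquad G(s)=\int w_s.$$
The support of $w_s$ lies in $\{\rho\leq1/\tau\}\cap\{u>0\}$ and does not meet the boundary. Testing both inequalities with $w_s$ gives
$$G(s)\leq\int_{\{w_s>0\}}\big(\tau|A_\varphi(\nabla u)-A_\varphi(\nabla v)|-D_\varphi(\nabla u,\nabla v)\big).$$
Fix $0<\theta<\gamma/C$. For $\tau\leq1/C_\theta$ the integrand is at most $\tau\theta$ by Lemma~\ref{lemma:monotonicity}(b). Hence $G\leq-\tau\theta G'$ almost everywhere, and
$$G(2\gamma)\leq e^{-\gamma/(\tau\theta)}G(\gamma)\leq Ce^{(C-\gamma/\theta)/\tau}.$$
The right side tends to $0$ as $\tau\searrow0$. The left side is positive and increases as $\tau\searrow0$, a contradiction.
\end{proof}

The normalization in this lemma is no restriction. If $u,\gamma,\alpha$ are as in Definition~\ref{definition:completeness} and $b=\sup u-\gamma$, then
\begin{equation}\label{eq:normalization}
\hat u=\frac{u-\gamma}{b},\qquad\hat\varphi(t)=\frac2\alpha\varphi(bt)
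\end{equation}
satisfy $\sup\hat u=1$ and $\Delta_{\hat\varphi}\hat u\geq2$ on $\{\hat u>0\}$. Taking $v=0$, we see that closed manifolds and their coverings, in particular $\R^n$, are $\varphi$-stochastically complete for every $\varphi$.

\subsection{Pieces and gluing}\label{subsection:pieces}

A {\em piece} is a compact surface with Gauss curvature $K\leq0$ in which every boundary circle has a neighbourhood isometric to a flat cylinder $[0,\eps)\times\R/c\Z$. Pieces can be glued along circles of equal length, and the result is smooth with $K\leq0$.

A function on a piece is {\em regular} if it is Lipschitz and, near each boundary circle, a $C^1$-function of the distance from that circle. At each circle it has a {\em value} and a {\em slope}. By the slope we always mean the outward normal derivative.

\begin{lemma}[Gluing]\label{lemma:gluing}
Suppose that two pieces are glued along a circle, and that regular functions on them have the same value and slopes $s,s'$ at this circle. If both satisfy $\Delta_\varphi u\geq1$ near the circle and $s+s'\leq0$, then so does the glued function. The same is true for $\Delta_\varphi u\leq1$ if $s+s'\geq0$.
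\end{lemma}
\begin{proof}
Near the circle $\Delta_\varphi u=(\varphi(u'))'$, where the derivatives are taken along the axis of the cylinder. At the circle $\varphi(u')$ jumps by $-\varphi(s)-\varphi(s')$.
\end{proof}

Pieces are obtained as follows. A torus with $k\geq1$ punctures has a complete hyperbolic metric of finite area. Its cusps have disjoint neighbourhoods $(-\log2,\infty)\times\R/\Z$ with metric $dt^2+e^{-2t}dz^2$, see \cite[Section~4.4]{Bus92}. We call the $k$ sets $\{t\geq0\}$ {\em tubes} and denote the complement of their interiors by $P$. On a tube we may replace $e^{-t}$ by any smooth positive convex {\em profile} $f$ that equals $e^{-t}$ near $0$. This preserves $K=-f''/f\leq0$. Choosing eventually constant profiles, cutting off the tubes and rescaling, we obtain a piece with $k$ boundary circles of any prescribed lengths.

\section{Junctions of nonpositive curvature}\label{section:junctions}

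In this section we construct pieces that behave like a vertex of a network. Boundary slopes with positive total flux are realized by a subsolution that is almost constant.

{\bf Standing notation:}
\begin{itemize}
\item $k\geq2$ is an integer and $\cZ\subseteq\cI$ is compact.
\item $f$ is a fixed profile with $f'<0$ and $1/2<f\leq1$ whose derivatives are all bounded.
\item $P_\infty$ is the $k$-punctured torus with profile $f$ on every tube, and $P_L$ is obtained from it by removing $\{t>L\}$.
\end{itemize}

\subsection{Solutions with prescribed flux}

A vector field of the form $\Phi(t)f(t)^{-1}\partial_t$ on a tube is called {\em radial with flux $\Phi$}. Its divergence is $\Phi'/f$. Recall that a smooth function with integral zero and compact support in the interior of $P$ is the divergence of a smooth field with compact support in the interior of $P$. Hence we can fix the following smooth fields on $P_\infty$.
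\begin{itemize}
\item A field $Y$ with $\dv Y>0$ that is radial with flux $q(t)=1-e^{-t}/2$ on each tube.
\item For $I\in\R^k$ with $\sum_iI_i=0$, a divergence free field $X_I$ that depends linearly on $I$ and is radial with flux $I_i$ on the $i$-th tube.
\end{itemize}

For $L\geq1$ we attach $k$ discs to $P_{L+1}$ and obtain a closed surface $\widehat P_L$. Its curvature may change sign. We do this in such a way that, for some $r>0$ independent of $L$, we have $r^2|K|\leq1/2$ and the exponential maps are $2$-bi-Lipschitz diffeomorphisms on balls of radius $3r$.

Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1/2,\infty)$. For $|I_i|\leq\iota$ and $0\leq\beta\leq\iota$ let $X$ be the field on $\widehat P_L$ that equals $X_I+\beta Y$ on $P$, equals $\chi(t-L)(X_I+\beta Y)$ on the tubes and vanishes on the discs. Then
$$|X|+|\dv X|\leq C_0\iota$$
with $C_0$ independent of $L,I,\beta$ and $\iota$. If $C_0\iota\leq\varphi(1)$, there is a unique $1$-Lipschitz function $\ell$ on $\widehat P_L$ with
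$$\ell=0\text{ on }P,\qquad A_\varphi(\nabla\ell)=X\text{ on }\widehat P_L\setminus P.$$
It depends only on $t$ on each tube and is constant on each disc.

The gradient bound in the next proof uses the two-point maximum principle, as in \cite{AC13,AX19}.

\begin{lemma}[Solutions with small flux]\label{lemma:cell}
There is $\iota>0$ such that for all $\varphi\in\cZ$, $L\geq1$ and $I,\beta$ as above, the function $\ell$ is defined and the equation $\Delta_\varphi h=\dv X$ has a $1$-Lipschitz solution $h$ on $\widehat P_L$. If $h$ is normalized to vanish at some point of $P$, then
$$\frac1L\sup_{P_L}|h-\ell|\to0\quad\text{as }L\to\infty,$$
uniformly in $\varphi$, $I$ and $\beta$.
\end{lemma}
\begin{proof}
Let $(\rho_j)$ be a sequence of even mollifiers and put $\varphi^{(j)}=\varphi*\rho_j+{\rm id}/j$. The set $\cZ'$ of all $\varphi$ and $\varphi^{(j)}$ with $\varphi\in\cZ$ is compact. All constants below are chosen uniformly for $\varphi\in\cZ'$.

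{\em Step 1: Energy estimate.} Let $h$ be a $1$-Lipschitz solution. Testing with $h-\ell$ gives
$$\int_{\widehat P_L}D_\varphi(\nabla h,\nabla\ell)=\int_P\langle X,\nabla h\rangle\leq C_1\iota,\qquad C_1=C_0\vol P.$$
By Lemma~\ref{lemma:monotonicity}(a), for all measurable $U$ and all $\theta>0$ we have
\begin{equation}\label{eq:energy}
\int_U|\nabla(h-\ell)|\leq\theta\vol U+C_\theta C_1\iota.
\end{equation}
Choose $b\in(0,1)$ with $\varphi(b)\leq\varphi(1)/3$. We claim that for small $\iota$
\begin{equation}\label{eq:oscillation}
|h(y)-h(x)|\leq br\quad\text{whenever }d(x,y)=r.
\end{equation}
If this fails for $x,y$, then the values of $h$ on the balls of radius $br/4$ around $x$ and $y$ differ by at least $br/2$. The Poincar\'e inequality on $U=B_{2r}(x)$ then bounds $\int_U|\nabla h|$ from below by a positive constant that depends only on $b$ and $r$. But $|\nabla\ell|\leq\theta$ if $C_0\iota\leq\varphi(\theta)$. Choosing first $\theta$ and then $\iota$ small, we reach a contradiction to \eqref{eq:energy}.

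{\em Step 2: Gradient estimate.} Assume that $\varphi$ is smooth with $\varphi'>0$ and that $h$ is a smooth $1$-Lipschitz solution. We show $|\nabla h|<1$. Let $a=\varphi(1)/3$ and decrease $\iota$ so that $2C_0\iota<a/r$. Define $\omega$ on $[0,r]$ by
$$\omega(0)=0,\qquad\varphi(\omega'(s))=a(2-s/r).$$
Then $b\leq\omega'<1$. Suppose that $h(y)-h(x)-\omega(d(x,y))$ has a positive maximum on $\{d(x,y)\leq r\}$. By \eqref{eq:oscillation} it is attained at a pair whose distance $d$ lies in $(0,r)$. Let $e_1,e_2$ be a parallel orthonormal frame along the minimizing geodesic from $x$ to $y$, with $e_1$ its velocity. At both points $\nabla h=\omega'(d)e_1$. Moving one point at a time along the geodesic yields
$$h_{11}(y)-h_{11}(x)\leq2\omega''(d),$$
where $h_{ij}$ are the components of the Hessian. Moving the whole geodesic in the direction $e_2$, the first variation of length vanishes and the second equals $-\int K\leq1/(2r)$. Therefore
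$$h_{22}(y)-h_{22}(x)\leq\frac{\omega'(d)}{2r}.$$
At both points $\Delta_\varphi h=\varphi'(\omega')h_{11}+\varphi(\omega')h_{22}/\omega'$. Hence
$$-2C_0\iota\leq\Delta_\varphi h(y)-\Delta_\varphi h(x)\leq-\frac{2a}r+\frac ar=-\frac ar,$$
a contradiction. So the maximum is $0$, and $|\nabla h|\leq\omega'(0)<1$.

{\em Step 3: Existence.} For $\varphi$ as in Step~2 the map $A_\varphi$ is smooth with positive definite derivative. Consider the set of $s\in[0,1]$ for which $\Delta_\varphi h=s\dv X$ has a smooth solution with $|\nabla h|<1$. It contains $0$. It is open by the implicit function theorem in H\"older spaces of functions with mean zero. For solutions with bounded gradient, the $C^{1,\alpha}$-estimates for divergence form equations \cite[Section~13.1]{GT01} and the Schauder estimates bound all derivatives. So limits are smooth $1$-Lipschitz solutions, and Step~2, applied to $(sI,s\beta)$, shows that the set is closed. Hence it contains $1$.

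For general $\varphi\in\cZ$ let $h_j$ be the normalized solution for $\varphi^{(j)}$. Along a subsequence $h_j\to h$ uniformly and $\nabla h_j\to\nabla h$ weakly$^*$ in $L^\infty$. We now use Minty's argument. For Lipschitz $w$, monotonicity gives $\int\langle X-A_{\varphi^{(j)}}(\nabla w),\nabla(h_j-w)\rangle\geq0$, and in the limit
$$\int\langle X-A_\varphi(\nabla w),\nabla(h-w)\rangle\geq0.$$
Taking $w=h-s\zeta$, dividing by $s$ and letting $s\to0\pm$ shows $\Delta_\varphi h=\dv X$.

{\em Step 4: Asymptotics.} On $P$ the function $h-\ell$ is bounded by the diameter of $P$. We apply \eqref{eq:energy} to the part $\{0\leq t\leq L\}$ of a tube. Since $1/2<f\leq1$, the means of $h-\ell$ over the circles $\{t={\rm const}\}$ vary by at most $2\theta L+2C_\theta C_1\iota$. The oscillation on each circle is at most $1$. As $\theta>0$ is arbitrary, the claim follows.
\end{proof}

\subsection{Kirchhoff's law}

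We now make the solution radial near the boundary and adjust the lengths of the boundary circles. Shrinking the surface makes the solution almost constant, and a cyclic covering restores the lengths.

\begin{proposition}[Junctions]\label{prop:junction}
Let $c_1,\ldots,c_k,R,\eta>0$. There is a piece $J$ with $k$ boundary circles, of lengths $c_1,\ldots,c_k$, such that the following holds for all $\varphi\in\cZ$ and $s_1,\ldots,s_k\in[-R,R]$.
\begin{enumerate}[(a)]
\item If $\sum_ic_i\varphi(s_i)\geq\eta$, there is a regular $h$ on $J$ with $|h|\leq\eta$, $\Delta_\varphi h\geq1$ and slope at most $s_i$ at the $i$-th circle.
\item If $\sum_ic_i\varphi(s_i)\leq-\eta$, there is a regular $h$ on $J$ with $|h|\leq\eta$, $\Delta_\varphi h\leq-1$ and slope at least $s_i$ at the $i$-th circle.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\varphi$ is odd, (b) follows from (a). Let $\iota$ be as in Lemma~\ref{lemma:cell}. We successively choose $\lambda>0$, $\beta\in(0,\iota]$ and $\delta>0$ such that for all $i$ and all $\varphi\in\cZ$
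\begin{gather*}
\lambda c_i<1/2,\qquad\lambda c_i\varphi(R+1)\leq\iota,\\
2k\beta\leq\lambda\eta,\qquad2\beta\leq\lambda c_i(\varphi(R+1)-\varphi(R)),\\
\varphi(s+\delta)\leq\varphi(s)+\beta\quad\text{for }|s|\leq1.
\end{gather*}
Then we choose $L$ so large that $|h-\ell|<\delta L/2$ on $P_L$ for all normalized solutions in Lemma~\ref{lemma:cell}. As $f'(L)<0$ and $f(L)>\lambda c_i$, we can continue $f|_{[0,L]}$ to a nonincreasing profile $f_i$ on some interval $[0,L']$ with $f_i=\lambda c_i$ near $L'$. These profiles define a piece $J'\supseteq P_L$ with boundary lengths $\lambda c_i$.

Let $\varphi$ and $(s_i)$ be as in (a). We pick $I\in\R^k$ with $\sum_iI_i=0$ and
$$-\lambda c_i\varphi(R+1)\leq I_i\leq\lambda c_i\varphi(s_i)-2\beta.$$
This is possible because these intervals are nonempty, the left endpoints have negative sum and the right endpoints have nonnegative sum. Note that $|I_i|\leq\iota$. Let $h$ and $\ell$ belong to $\varphi,L,I,\beta$. On the $i$-th tube of $J'$ define $g_i=g_i(t)$ by
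$$f_i\,\varphi(g_i')=I_i+\beta+\beta q,\qquad g_i(L/2)=\ell(L/2).$$
The right side of the differential equation lies between $-\lambda c_i\varphi(R+1)$ and $\lambda c_i\varphi(s_i)$, and $f_i\geq\lambda c_i$. So $g_i$ is well defined, $|g_i'|\leq R+1$ and $g_i'(L')\leq s_i$. Moreover, $\Delta_\varphi g_i=\beta q'/f_i$.

On $[0,L]$ we have $\varphi(g_i')\geq\varphi(\ell')+\beta$ and hence $g_i'\geq\ell'+\delta$. Thus $g_i<h$ at $t=0$ and $g_i>h$ at $t=L$. Let $h^*$ equal $h$ on $P$, $\max\{h,g_i\}$ for $0\leq t\leq L$, and $g_i$ for $L\leq t\leq L'$. It is regular and $(R+1)$-Lipschitz, it vanishes at a point, and its slopes are at most $s_i$. Since $\Delta_\varphi h=\beta\dv Y$ on $P_L$, Lemma~\ref{lemma:maximum} gives
$$\Delta_\varphi h^*\geq\nu:=\beta\min\{\min_{P_L}\dv Y,\,q'(L')\}>0.$$
Neither $J'$ nor $\nu$ depends on $\varphi$ or $(s_i)$.

Let $N>k$ be a prime and $\eps=1/(\lambda N)$. We multiply all lengths in $J'$ and the function $h^*$ by $\eps$. This does not change the slopes. The new function is bounded by $\eps(R+1)\,{\rm diam}\,J'$, its $\varphi$-Laplacian is at least $\nu/\eps$, and the boundary lengths are $c_i/N$. For large $N$ the first bound is at most $\eta$ and the second is at least $1$.

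The group $H_1(J',\Z)$ is generated by two handle classes and the boundary circles, with the only relation that the latter sum to zero. So there is a homomorphism to $\Z/N\Z$ that sends the circles to the generators $1,\ldots,1,1-k$. In the associated $N$-fold covering $J$ each boundary circle has a connected preimage, of length $c_i$. The lift of $\eps h^*$ to $J$ has the required properties.
\end{proof}

\begin{remark}
We call $J$ a {\em junction} and $\eta$ its {\em tolerance}. Below the slopes always depend continuously on $\varphi$ in a compact set. It is then enough to check that $\sum_ic_i\varphi(s_i)$ has the correct strict sign, and all sufficiently small tolerances are available. The values of $h$ at two circles differ by at most $2\eta$.
\end{remark}

\section{Separating two families of operators}\label{section:separation}

In this section we build a piece across which subsolutions for one family of operators change very little, while supersolutions for a second family can rise by a fixed amount.

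{\bf Standing assumptions:}
\begin{itemize}
\item $\cC,\cD\subseteq\cI$ are nonempty and compact, and $\cZ=\cC\cup\cD$.
\item No element of $\cC$ is similar to an element of $\cD$.
\end{itemize}

We equip $C(\cZ)$ with the supremum norm. A pair $(x,y)\in\R^2$ is identified with the function that equals $x$ on $\cD$ and $y$ on $\cC$. We put $e=(1,-1)$.

\subsection{Barriers}

A {\em block} is a piece with one distinguished boundary circle, its {\em entrance}. The other circles, if there are any, are its {\em exits}.

\begin{definition}[Barriers and attainable functions]
Let $u,v$ be regular functions on a block.
\begin{enumerate}[(a)]
\item $u$ is a {\em lower $\psi$-barrier} if $\Delta_\psi u\geq1$ on $\{u>0\}$, its slope at the entrance is at most $-1$, and at every exit both its value and its slope are at most $1$.
\item $v$ is an {\em upper $\varphi$-barrier} if $v\geq0$, $\Delta_\varphi v\leq1$, its slope at the entrance is at least $1$, and its value at every exit is at least $1$.
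\end{enumerate}
The {\em height} of a barrier is its value at the entrance. A function $F\in C(\cZ)$ is {\em attainable} if a single block carries a lower $\psi$-barrier of height $F(\psi)$ for each $\psi\in\cC$ and an upper $\varphi$-barrier of height $F(\varphi)$ for each $\varphi\in\cD$.
\end{definition}

One may subtract a nonnegative constant from a lower barrier and add one to an upper barrier. So attainability is preserved if $F$ is decreased on $\cC$ and increased on $\cD$. We refer to this as {\em monotonicity}. Let $S\subseteq\R^2$ be the closure of the set of attainable pairs. Our goal is to show $(0,1)\in S$.

\begin{lemma}[Trivial blocks]\label{lemma:trivial}
The pairs $(1,1)$ and $(0,0)$ belong to $S$.
\end{lemma}
\begin{proof}
Take a junction with entrance of length $1$ and one exit of length $2$. With the slopes $(-1,1)$, Proposition~\ref{prop:junction}(a) gives the lower barrier $1-\eta+h$. With the slopes $(1,-1)$, part (b) gives the upper barrier $1+\eta+h$. Hence $(1+2\eta,1-2\eta)$ is attainable for all small $\eta$.

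Now let $\eps,c_0>0$ satisfy $c_0\varphi(1)<\eps\leq\varphi(1)$ for all $\varphi\in\cD$. Take a junction of tolerance at most $\eps$ with entrance of length $c_0$ and a second circle of length $1$. To the latter we attach the flat cylinder $[0,\eps]\times\R/\Z$, followed by a piece with a single boundary circle. The resulting block has no exits. If $\rho$ is the distance from the entrance, then $\min\{\rho,\eps\}-\eps$ is a lower barrier of height $-\eps$.

For $\varphi\in\cD$ let $v=3\eps$ on the last piece and $\varphi(v'(t))=t-\eps$ on the cylinder. On the junction use the slopes $(1,-\varphi^{-1}(\eps))$. We choose the additive constants so that $v$ is continuous. Then $\eps\leq v\leq6\eps$, and $v$ is an upper barrier by Lemma~\ref{lemma:gluing}. Hence $(6\eps,-\eps)$ is attainable.
\end{proof}

\subsection{Non-linear means and tangent directions}

For $c>0$ and $F_1,F_2\in C(\cZ)$ we define the {\em mean} $H=M_c(F_1,F_2)$ by
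$$c\,\varphi\big(F_1(\varphi)-H(\varphi)\big)+\varphi\big(F_2(\varphi)-H(\varphi)\big)=0,\qquad\varphi\in\cZ.$$
This equation has a unique solution. It lies between $F_1$ and $F_2$ and is continuous. Means are realized by networks without sources. The source term in the definition of lower barriers is negligible only on small scales, which is why we pass to tangent directions.

Fix a pair $E=(x,y)$ with $x>0$. Let $T$ be the set of $F\in C(\cZ)$ such that for every $\eps>0$ the function
$$E+\tau(F+\eps e)$$
is attainable for all sufficiently small $\tau>0$. The set $T$ is invariant under multiplication by positive numbers, and it is closed by monotonicity.

\begin{lemma}[Stability under means]\label{lemma:means}
If $F_1,F_2\in T$ and $c>0$, then $M_c(F_1,F_2)\in T$.
\end{lemma}
\begin{proof}
Put $H=M_c(F_1,F_2)$, $c_1=c$, $c_2=1$ and $R=2+\|F_1-F_2\|$. Let $\eps\in(0,1)$ and
$$s_j=F_j-H-\eps e\in C(\cZ),\qquad j=1,2.$$
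We omit the argument of functions on $\cZ$. Then $|s_j|+\eps\leq R$, and $\sum_jc_j\varphi(s_j)$ is positive for $\varphi\in\cC$ and negative for $\varphi\in\cD$.

Let $\tau$ be so small that $\varphi(s)+\tau\leq\varphi(s+\eps)$ for all $\varphi\in\cZ$ and $|s|\leq R$, and that $E+\tau(F_j+\eps e)$ is attained by a block $B_j$. Denote the length of its entrance by $d_j$. Choose $\lambda>0$ and then $c_0>0$ such that
$$\lambda c_j\varphi(R)<d_j\varphi(1),\qquad c_0\varphi(1)<\lambda\Big|\sum_jc_j\varphi(s_j)\Big|\qquad\text{for all }\varphi\in\cZ.$$
We start with a junction $J_0$ with circles of lengths $c_0,\lambda c_1,\lambda c_2$. The first is the entrance of the new block. To the circle of length $\lambda c_j$ we attach, in this order, the flat cylinder $Z_j=[0,\tau]\times\R/\lambda c_j\Z$, a junction $J_j$ with circles of lengths $\lambda c_j,d_j$, and the block $B_j$. All tolerances are at most $\eps\tau$.

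For $\psi\in\cC$ we use Proposition~\ref{prop:junction}(a) with the slopes $(-1,s_1,s_2)$ on $J_0$ and $(-R,1)$ on $J_j$. On $Z_j$ we let $\psi(u'(t))=\psi(s_j)+t$, so that $\Delta_\psi u=1$ and $s_j\leq u'\leq s_j+\eps$. We choose the additive constants so that $u$ is continuous and has the value $E+\tau(H-7\eps)$ at the entrance. Its value at the entrance of $B_j$ is then at most
$$E+\tau(H-7\eps)+4\eps\tau+\tau(F_j-H+2\eps)=E+\tau(F_j-\eps).$$
So we can continue $u$ by a lower barrier on $B_j$. At every seam the slopes have nonpositive sum, and $u$ is a lower barrier by Lemma~\ref{lemma:gluing}.

For $\varphi\in\cD$ we use Proposition~\ref{prop:junction}(b) with the slopes $(1,s_1,s_2)$ on $J_0$ and $(R,-1)$ on $J_j$, and we let $v'=s_j$ on $Z_j$. Starting from the value $E+\tau(H+7\eps)$, we arrive at $B_j$ with a value of at least
$$E+\tau(H+7\eps)-4\eps\tau+\tau(F_j-H-\eps)\geq E+\tau(F_j+\eps).$$
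So we can continue $v$ by an upper barrier on $B_j$. At every seam the slopes have nonnegative sum. Outside $B_1\cup B_2$ we have $v\geq x-C\tau$ with $C$ independent of $\tau$. Hence $v$ is an upper barrier for small $\tau$.

Thus $E+\tau(H+7\eps e)$ is attainable for all small $\tau$.
\end{proof}

The following lemma is the only place where we use that $\cC$ and $\cD$ contain no similar functions.

\begin{lemma}[A separating direction]\label{lemma:direction}
Let $\sigma>0$ and $F_0=(1,\sigma)$. If $\pm F_0\in T$, then $T$ contains a function that is negative on $\cD$ and positive on $\cC$.
\end{lemma}
\begin{proof}
The set $V=T\cap(-T)$ is closed and invariant under multiplication by real numbers. We have
$$M_c(-F_1,-F_2)=-M_c(F_1,F_2),\qquad M_1(F_1,F_2)=\frac{F_1+F_2}2.$$
By Lemma~\ref{lemma:means}, $V$ is therefore a linear subspace that is stable under all $M_c$.

For $a\in\R$ let $\mu_c(\varphi,a)$ be the value of $M_c(aF_0,0)/F_0$ at $\varphi$. It is jointly continuous in $(\varphi,a)$. For $F\in V$ and $a,s\in\R$ we have
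$$F_0\,\mu_c(\,\cdot\,,a+sF/F_0)=M_c(aF_0+sF,0)\in V.$$
We integrate this against $\rho(a)\,da$ with $\rho\in C_c^\infty(\R)$ and substitute. This gives
$$F_0\int\mu_c(\,\cdot\,,a)\,\rho(a-sF/F_0)\,da\in V.$$
This expression is differentiable in $s$ with respect to the norm of $C(\cZ)$. Its derivative at $s=0$ is $-g_{c,\rho}F$, where
$$g_{c,\rho}=\int\mu_c(\,\cdot\,,a)\,\rho'(a)\,da\in C(\cZ).$$
So $V$ is invariant under multiplication by each $g_{c,\rho}$. It follows that $gF_0\in V$ for every polynomial $g$ in finitely many of these functions.

We claim that the $g_{c,\rho}$ separate any $\varphi\in\cD$ from any $\psi\in\cC$. Otherwise, for every $c$ the function $\mu_c(\varphi,\cdot)-\mu_c(\psi,\cdot)$ is constant, and it vanishes at $0$. This means that the equations
$$c\,\varphi(a-\mu)=\varphi(\mu)\quad\text{and}\quad c\,\psi(\sigma(a-\mu))=\psi(\sigma\mu)$$
have the same solution $\mu$ for all $c$ and $a$. Given $t>0$, take $c=\varphi(t)/\varphi(1)$ and $a=t+1$. The first equation has the solution $\mu=t$, and the second then reads
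$$\psi(\sigma t)=\frac{\psi(\sigma)}{\varphi(1)}\,\varphi(t).$$
So $\varphi$ and $\psi$ are similar, which we have excluded.

By compactness of $\cC\times\cD$, finitely many $g_{c,\rho}$ define a map $\cZ\to\R^l$ under which $\cC$ and $\cD$ have disjoint images. By the Weierstrass approximation theorem some polynomial $g$ in these functions is negative on $\cD$ and positive on $\cC$. Then $gF_0$ is the desired function.
\end{proof}

\subsection{Amplification}

\begin{proposition}[Amplification]\label{prop:amplification}
The pair $(0,1)$ belongs to $S$.
\end{proposition}
\begin{proof}
Otherwise the open set $O=(0,1)^2\setminus S$ is nonempty. Let $E=(x,y)$ maximize $x(1-y)$ on $\overline O$. Then $x>0$ and $y<1$. We first observe that every pair $(x',y')$ with
$$x'>0,\qquad y'<1,\qquad x'(1-y')>x(1-y)$$
lies in $S$. Within $(0,1)^2$ this follows from maximality. For $x'\geq1$ or $y'\leq0$ it follows from Lemma~\ref{lemma:trivial} and monotonicity.

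Let $\sigma=(1-y)/x$ and $F_0=(1,\sigma)$. For $(x',y')=E+\tau(\pm F_0+\eps e)$ we compute
$$x'(1-y')=x(1-y)+\eps\tau(x+1-y)+O(\tau^2).$$
So this pair lies in $S$ for small $\tau$, and $E+\tau(\pm F_0+2\eps e)$ is attainable by monotonicity. Hence $\pm F_0\in T$. By Lemma~\ref{lemma:direction} and monotonicity, $(x-\delta,y+\delta)$ is attainable for some $\delta>0$. Then a whole neighbourhood of $E$ lies in $S$, which contradicts $E\in\overline O$.
\end{proof}

To assemble blocks into a complete surface we have to prescribe their entrances and make them long.

\begin{corollary}[Long separating blocks]\label{coro:long}
Let $c>0$ and $\eps\in(0,1)$. There is a block whose entrance has length $c$ and distance at least $1$ from all exits, and which has the following properties.
\begin{enumerate}[(a)]
\item For each $\psi\in\cC$ it carries a lower $\psi$-barrier of height $1-\eps$.
\item For each $\varphi\in\cD$ it carries a Lipschitz function $v\geq0$ with $\Delta_\varphi v\leq1$, $v=1/2$ near the entrance and $v\geq1$ at all exits.
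\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:amplification} and monotonicity some block $B$ attains $(1/2,1-\eps/2)$. Let $d$ be the length of its entrance and let $\delta=\eps/8$. Choose $l\in\N$ and $\Lambda>0$ with
$$\psi(\delta)+1/l\leq\psi(2\delta),\qquad\Lambda\psi(\delta)>\psi(1)\qquad\text{for all }\psi\in\cC,$$
and then $m\in\N$ with $md>\Lambda^lc$. We form a chain $J_1,Z_1,\ldots,J_l,Z_l,J_{l+1}$. For $j\leq l$ the junction $J_j$ has circles of lengths $\Lambda^{j-1}c$ and $\Lambda^jc$, and $Z_j$ is a flat cylinder of length $1/l$ and circumference $\Lambda^jc$. The junction $J_{l+1}$ has one circle of length $\Lambda^lc$ and $m$ circles of length $d$, to which we attach copies of $B$. All tolerances are at most $\delta/(l+1)$. The cylinders have total length $1$, which gives the distance bound.

For (a) we use the slopes $(-1,\delta)$ on $J_1,\ldots,J_l$ and $(-1,1,\ldots,1)$ on $J_{l+1}$. On $Z_j$ we let $\psi(u'(t))=\psi(\delta)+t$, so that $\delta\leq u'\leq2\delta$. Starting from $1-\eps$, the value increases by at most $4\delta=\eps/2$ along the chain. So we can continue by lower barriers on the copies of $B$. For (b) we let $v=1/2$ on the chain and use upper barriers of height $1/2$ on the copies of $B$. In both cases Lemma~\ref{lemma:gluing} applies at all seams.
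\end{proof}

\section{Stochastic completeness for different operators}

In this section we assemble the blocks and deduce the main results. Recall that a Cartan--Hadamard manifold is complete and simply connected and has nonpositive sectional curvature.

\begin{theorem}[Existence of separating manifolds]\label{theorem:construction}
Let $n\geq2$. For $m\in\N$ let $\cC_m\subseteq\cI$ be compact and let $\cL_m\subseteq\cI$ be $\sigma$-compact, both nonempty. Assume that no element of $\cC_m$ is similar to an element of $\cL_m$. Then there is an $n$-dimensional Cartan--Hadamard manifold that is $\psi$-stochastically incomplete for all $\psi\in\bigcup_m\cC_m$ and $\varphi$-stochastically complete for all $\varphi\in\bigcap_m\cL_m$.
\end{theorem}
\begin{proof}
Write $\cL_m$ as an increasing union of nonempty compact sets $\cL_{m,j}$, $j\geq1$. The sets
$$\cD_{m,j}=\{a\varphi(b\,\cdot)\mid\varphi\in\cL_{m,j}\text{ and }a,b\in[1/j,j]\}$$
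are compact and contain no function similar to an element of $\cC_m$. Put $\eps_j=2^{-j-2}$.

We build a surface $\Sigma_m$ generation by generation. Blocks of generation $j$ are given by Corollary~\ref{coro:long} for $\cC_m$, $\cD_{m,j}$ and $\eps_j$. The first generation is a single block with entrance of length $1$. To each exit of a block of generation $j$ we attach a block of generation $j+1$ whose entrance has the same length.

Next let $Q_1$ be a piece with two boundary circles, and let $Q_2,Q_3,\ldots$ be pieces with three boundary circles, all of length $1$. We join $Q_m$ to $Q_{m+1}$ by a flat cylinder $Z_m$ of length $m$ and attach $\Sigma_m$ to the remaining circle of $Q_m$. The result is a surface $\Sigma$ without boundary and with $K\leq0$. A curve of finite length meets only finitely many of the $Q_m$, the $Z_m$ and the blocks. So $\Sigma$ is complete.

Let $M$ be the universal covering of the product of $\Sigma$ with a flat torus $\mathbb T^{n-2}$. It is a Cartan--Hadamard manifold. Differential inequalities for functions on $\Sigma$ are inherited by their lifts to $\Sigma\times\mathbb T^{n-2}$ and to $M$.

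{\em Incompleteness:} Let $\psi\in\cC_m$. On a block $B$ of generation $j$ in $\Sigma_m$ let $u=u_B+a_B$, where $u_B$ is a lower $\psi$-barrier of height $1-\eps_j$. We take $a_B=0$ for $j=1$ and determine the other constants by continuity. If $B$ is attached to $B'$, then $1-\eps_j+a_B\leq1+a_{B'}$. Hence $a_B\leq\sum_j\eps_j=1/4$ for all $B$. By Lemma~\ref{lemma:gluing} we have $\Delta_\psi u\geq1$ on $\{u>1/4\}$ in the interior of $\Sigma_m$.

The union of the first $j$ generations is compact, and $u\leq5/4$ on its boundary. Testing with $(u-2)_+$ on this set shows $u\leq2$ there. So $u\leq2$ on $\Sigma_m$. At the entrance of $\Sigma_m$ the function $u$ has the value $7/8$ and negative slope, so $\sup u>7/8$. We extend $u$ by $7/8$ to all of $\Sigma$. Its lift to $M$ satisfies Definition~\ref{definition:completeness} with $\gamma=7/8$ and $\alpha=1$.

{\em Completeness:} Let $\varphi\in\bigcap_m\cL_m$ and suppose that $M$ is $\varphi$-stochastically incomplete. Let $\hat u$ and $\hat\varphi$ be as in \eqref{eq:normalization}, and choose $o\in M$ with $\hat u(o)>1/2$. For $m,j\in\N$ let $\Omega_0$ be the union of $Q_1,\ldots,Q_m$, of $Z_1,\ldots,Z_{m-1}$ and of all blocks of generation less than $j$ in $\Sigma_1,\ldots,\Sigma_m$. We choose first $m\geq\hat\varphi(1)+1$ and then $j$ so large that $o$ projects into $\Omega_0$ and $\hat\varphi\in\cD_{i,j}$ for all $i\leq m$. Let $\Omega$ be the union of $\Omega_0$, $Z_m$ and the blocks of generation $j$ in $\Sigma_1,\ldots,\Sigma_m$.

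We put $v=1/2$ on $\Omega_0$. On the blocks of generation $j$ we let $v$ be the function of Corollary~\ref{coro:long}(b) for $\hat\varphi$. On $Z_m=[0,m]\times\R/\Z$, with $t=0$ at $Q_m$, we define $v$ by
$$v(0)=1/2,\qquad\hat\varphi(v'(t))=\min\{t,\hat\varphi(1)\}.$$
Then $v\geq0$ and $\Delta_{\hat\varphi}v\leq1$ on $\Omega$, and $v\geq1$ on $\partial\Omega$. Lemma~\ref{lemma:comparison}, applied to $\Omega\times\mathbb T^{n-2}$, gives $\hat u(o)\leq1/2$. This is a contradiction.
\end{proof}

\begin{theorem}[Rigidity of $\varphi$-stochastic completeness]\label{theorem:rigidity}
For $\varphi,\psi\in\cI$ and $n\geq2$ the three statements below are equivalent.
\begin{enumerate}[(i)]
\item There are $a,b>0$ with $\psi(t)=a\varphi(bt)$ for all $t\in\R$.
\item A Riemannian manifold is $\varphi$-stochastically complete if and only if it is $\psi$-stochastically complete.
\item Every $\varphi$-stochastically complete Cartan--Hadamard manifold of dimension $n$ is $\psi$-stochastically complete.
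\end{enumerate}
In particular, if $\varphi$ is not linear, then $\varphi$-stochastic completeness neither implies nor follows from stochastic completeness.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): We have $\Delta_\psi u=a\Delta_\varphi(bu)$.

(ii) $\Rightarrow$ (iii): This is a special case.

(iii) $\Rightarrow$ (i): If (i) fails, Theorem~\ref{theorem:construction} with $\cC_m=\{\psi\}$ and $\cL_m=\{\varphi\}$ contradicts (iii).
\end{proof}

For the classical operators the Lipschitz subsolutions can be replaced by solutions. Equivalences of this kind are known in many settings, see \cite{PRS06,MV13} for manifolds and \cite{SZ24} for graphs. As in these works, we truncate near the supremum and use an exhaustion. We give the proof in order to cover the mean curvature operator.

We use the following consequence of \cite[Theorem~1.7]{Lie91}. Bounded weak solutions of $\Delta_{\varphi_p}w=\kappa w$ satisfy interior $C^{1,\alpha}$-estimates. The exponent and the bound depend only on $\sup|w|$, on $\kappa$, on the local geometry and on a compact subinterval of $(1,\infty)$ containing $p$.

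\begin{proposition}[Bounded entire solutions]\label{prop:solutions}
Let $M$ be a Riemannian manifold, let $\kappa>0$, and let $\varphi=\mc$ or $\varphi=\varphi_p$ with $1<p<\infty$.
\begin{enumerate}[(a)]
\item If $M$ is $\varphi$-stochastically complete, then every bounded $w\in C^1(M)$ with $\Delta_\varphi w=\kappa w$ vanishes.
\item Otherwise there is a solution $w\in C^1(M)$ with $0\leq w\leq2$ and $w\neq0$. It is smooth if $\varphi=\mc$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a): If $w\neq0$, we may assume $\sup w>0$ after a change of sign. Then $w$ satisfies Definition~\ref{definition:completeness} with $\gamma=\sup w/2$ and $\alpha=\kappa\gamma$.

(b): The manifold is noncompact. Let $u,\gamma,\alpha$ be as in Definition~\ref{definition:completeness}. Increasing $\gamma$, we may assume that $u_0=(u-\gamma)_+\leq\min\{1,\alpha/\kappa\}$. Then $\Delta_\varphi u_0\geq\kappa u_0$ on $\{u_0>0\}$.

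Let $\Omega_1\Subset\Omega_2\Subset\ldots$ be an exhaustion by smooth domains. Below we find $w_j\in C(\overline{\Omega_{j+1}})\cap C^1(\Omega_{j+1})$ with $0\leq w_j\leq2$, $w_j\geq1$ on $\partial\Omega_{j+1}$ and $\Delta_\varphi w_j\leq\kappa w_j$, with equality on $\Omega_j$. Testing with $(u_0-w_j-\eps)_+$ for $\eps>0$ shows $w_j\geq u_0$. By interior estimates a subsequence then converges locally in $C^1$ to a solution $w$ with $u_0\leq w\leq2$.

For $\varphi=\varphi_p$ we let $w_j$ be the variational solution of the Dirichlet problem on $\Omega_{j+1}$ with boundary value $1$. The interior estimates were quoted above.

For $\varphi=\mc$ we first recall Korevaar's gradient estimate \cite{Kor86} in the form we need. Let $0\leq w\leq2$ be a smooth solution of $\Delta_\varphi w=H(x,w)$ near a closed geodesic ball, where $H=H(x,z)$ is smooth and $\partial_zH\geq0$. Let $\Gamma$ be the graph of $w$ and $\Theta=(1+|\nabla w|^2)^{-1/2}$. Vertical translations are isometries of $M\times\R$, so the Jacobi equation gives
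$$\Delta_\Gamma\Theta=-\big(|{\rm II}|^2+{\rm Ric}(\mathbf n,\mathbf n)\big)\Theta-\langle\nabla_\Gamma H,\nabla_\Gamma w\rangle\leq C\Theta.$$
Here $\mathbf n$ is the unit normal, and $C$ depends only on $H$ and the ball. Let $\xi=w+\zeta$, where $\zeta$ is a fixed smooth function with $\zeta=1$ at the centre and $\zeta<-2$ on the boundary of the ball. Then $|\Delta_\Gamma\xi|\leq C$. For $\Lambda>0$ the function $(e^{\Lambda\xi}-1)/\Theta$ has a positive interior maximum. At this point $\Delta_\Gamma e^{\Lambda\xi}\leq Ce^{\Lambda\xi}$, and hence $\Lambda^2|\nabla_\Gamma\xi|^2\leq C(1+\Lambda)$. For a large fixed $\Lambda$ we get
$$\Theta\,(|\nabla w|-|\nabla\zeta|)\leq|\nabla_\Gamma\xi|\leq1/2.$$
This bounds $|\nabla w|$ at the maximum point and therefore at the centre. Bounds for all higher derivatives follow as in Step~3 of the proof of Lemma~\ref{lemma:cell}.

Now we embed a neighbourhood of $\overline{\Omega_{j+1}}$ isometrically into a closed manifold of the same dimension. On it we consider
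$$\Delta_\varphi w=\kappa w+\lambda\chi\,(w-2),\qquad\lambda\geq0,$$
where $0\leq\chi\leq1$ is smooth, vanishes on $\Omega_j$ and equals $1$ near $\partial\Omega_{j+1}$. Solutions satisfy $0\leq w\leq2$ by the maximum principle, and the linearized operator is invertible. By the above estimates the continuity method, started at $\lambda=0$ and $w=0$, gives a smooth solution for every $\lambda$. Fix a smooth function with values in $[0,1]$ that equals $1$ on $\partial\Omega_{j+1}$ and is supported in $\{\chi=1\}$. For large $\lambda$ it is a subsolution. The corresponding solution is then at least $1$ on $\partial\Omega_{j+1}$, and we take it as $w_j$.
\end{proof}

\begin{corollary}[The capillarity equation]\label{coro:capillarity}
Let $n\geq2$ and consider the equation
$$\dv\Big(\frac{\nabla w}{\sqrt{1+|\nabla w|^2}}\Big)=\kappa w.$$
\begin{enumerate}[(a)]
\item On some stochastically complete Cartan--Hadamard manifold of dimension $n$ it has a nontrivial bounded smooth entire solution for every $\kappa>0$.
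\item On some stochastically incomplete Cartan--Hadamard manifold of dimension $n$ its only bounded entire solution is $0$, for every $\kappa>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The function $\mc$ is not linear. Combine Theorem~\ref{theorem:rigidity} and Proposition~\ref{prop:solutions}.
\end{proof}

Finally we turn to the $p$-Laplacians. For a Riemannian manifold $M$ let
$$G(M)=\{p\in(1,\infty)\mid M\text{ is }\varphi_p\text{-stochastically complete}\}.$$

\begin{theorem}[Characterization of the sets of exponents]\label{theorem:exponents}
For $G\subseteq(1,\infty)$ and $n\geq2$ the three statements below are equivalent.
\begin{enumerate}[(i)]
\item $G$ is a countable intersection of open sets.
\item $G=G(M)$ for a Cartan--Hadamard manifold $M$ of dimension $n$.
\item $G=G(M)$ for a Riemannian manifold $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): For $G=(1,\infty)$ take $M=\R^n$. Otherwise $(1,\infty)\setminus G=\bigcup_mK_m$ with nonempty compact sets $K_m$. The map $p\mapsto\varphi_p$ is continuous, and functions with different exponents are not similar. So Theorem~\ref{theorem:construction} applies to
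$$\cC_m=\{\varphi_p\mid p\in K_m\},\qquad\cL_m=\{\varphi_p\mid p\in(1,\infty)\setminus K_m\}.$$

(ii) $\Rightarrow$ (iii): There is nothing to prove.

(iii) $\Rightarrow$ (i): Exhaust $M$ by compact sets $\Omega_j$. Let $K_j$ be the set of $p\in[1+1/j,1+j]$ for which $\Delta_{\varphi_p}w=w$ has a solution $w\in C^1(M)$ with $0\leq w\leq2$ and $\max_{\Omega_j}w\geq1/j$. By Proposition~\ref{prop:solutions} we have $(1,\infty)\setminus G=\bigcup_jK_j$. Suppose that $p_i\in K_j$ and $p_i\to p$. By the uniform $C^{1,\alpha}$-estimates, a subsequence of the corresponding solutions converges locally in $C^1$. The limit shows $p\in K_j$. Hence each $K_j$ is closed.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Taking $G=\{2\}$ gives a stochastically complete Cartan--Hadamard manifold on which the weak maximum principle fails for every $p$-Laplacian with $p\neq2$. Taking the complement gives a stochastically incomplete one on which it holds for all $p\neq2$. In contrast, by Baire's theorem $G(M)$ is never the set of rational exponents.
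\item The source of Theorem~\ref{theorem:rigidity} can be read off from the proof of Lemma~\ref{lemma:direction}. A vertex of a network detects the quotients $\varphi(t)/\varphi(s)$, and these determine $\varphi$ up to a constant factor.
\end{enumerate}
\end{remark}

\end{document}
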